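# A short proof of the phase transitions for random environment on coloured trees

Claude

*Autonomous unpublished manuscript*

Menshikov, Petritis and Volkov determined when the products of random labels along the paths of a coloured tree are summable, and when only finitely many of them exceed a given level. We derive both criteria from Fatou's lemma and an elementary fact about concave functions. The proof uses no large deviations, martingales, truncation or embedded branching processes, and it needs no moment conditions. The second criterion, as originally stated, fails when the products are uniformly bounded; we prove it in all other cases.

## 1. Introduction

Lyons and Pemantle [8] classified random walks in random environment on trees by studying products of random edge labels along paths. Menshikov and Petritis [9] allowed the law of a label to depend on the colours of its endpoints. For that model, Menshikov, Petritis and Volkov [10] established the two phase transitions discussed here. The second is closely related to the first-birth theorem of Biggins [2] for multi-type branching processes.

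In both transitions, finiteness follows from a first moment, and the work lies in proving divergence. The argument in [10], modelled on [8], combines the Gärtner–Ellis theorem, a minimax identity, an embedded branching process and the Kesten–Stigum theorem. For a single type, another route goes through Laplace transforms of fixed points of the smoothing transformation; see Durrett and Liggett [6] and Liu [7], who impose moment conditions. The closest result to ours is Theorem 6.1 of Alsmeyer and Meiners [1], which removes those conditions. Its proof truncates the labels and treats three cases, using results on the extremes of branching random walk and Biggins' martingale convergence theorem.

We borrow from [6] the idea of linearizing the recursion for the Laplace transform at the origin. Our observation is that, along a suitable sequence, one minus the transform is bounded below by a power, and that Fatou's lemma then gives the first criterion at once. The second criterion follows from the first by a change of labels.

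Formally, let $T$ be the rooted tree in which each vertex has $b\ge2$ children, one of each colour $1,\dots,b$. Write $\mathbb V$ for its vertex set, $c(v)$ for the colour of $v$, and $\alpha$ for the arbitrary colour of the root $v_0$. Let $|v|$ be the distance from $v$ to $v_0$, and put $\mathbb V_n=\{v:|v|=n\}$.

Fix a random $b\times b$ matrix $(\bar\xi_{ij})$ with entries in $(0,\infty)$. The edge from a vertex $u$ to its child $v$ carries a label $\xi_{uv}$, as follows:

- the labels of the edges from $u$ to its children, listed by colour, form a vector distributed as row $c(u)$ of $(\bar\xi_{ij})$;
- these vectors are independent for different $u$.

Labels of sibling edges may thus be dependent. The definition in [10] can be read as requiring less than this, although the proofs there use independence between generations. Section 5.2 covers the weaker reading too.

If $v$ equals $w$ or descends from it, let $\xi[w,v]$ be the product of the labels on the path from $w$ to $v$, the empty product being $1$. Put $\xi[v]=\xi[v_0,v]$. The two questions of [10] are the following.

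***Question 1.*** *For which laws does the series $\mathsf Y=\sum_{v\in\mathbb V}\xi[v]$ converge a.s.?*

***Question 2.*** *For which laws is $\mathsf Z(x)=\operatorname{card}\{v\in\mathbb V:\xi[v]>x\}$, where $x>0$, a.s. finite?*

The random recolouring used in [10] only permutes siblings. It does not affect the answers, and we shall not need it.

Section 2 states the theorems, Section 3 contains the one auxiliary lemma, and Section 4 completes the proofs. Section 5 gives an application and two extensions.

## 2. Main results

For $s\ge0$, let
$$
m(s)=\big(\mathbb E\,\bar\xi_{ij}^{\,s}\big)_{i,j=1}^b .
$$
Let $\rho(s)$ be the Perron–Frobenius eigenvalue of $m(s)$, with $\rho(s)=\infty$ if some entry is infinite. In particular, $\rho(0)=b$.

**Theorem 1.** *Put $\lambda_1=\inf_{0\le s\le1}\rho(s)$.*

(a) *If $\lambda_1<1$, then $\mathsf Y<\infty$ a.s.*

(b) *If $\lambda_1>1$, then $\mathsf Y=\infty$ a.s.*

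Call the products *uniformly bounded* if there is a non-random $K<\infty$ such that $\xi[v]\le K$ a.s. for every $v$. This is a degenerate situation. It is ruled out, for example, if $\mathbb P(\bar\xi_{ii}>1)>0$ for some $i$.

**Theorem 2.** *Put $\lambda=\inf_{s\ge0}\rho(s)$.*

(a) *If $\lambda<1$, then a.s. $\mathsf Z(x)<\infty$ for all $x>0$.*

(b) *If $\lambda>1$ and the products are not uniformly bounded, then a.s. $\mathsf Z(x)=\infty$ for all $x>0$.*

These are Theorems 1 and 2 of [10], without the integrability conditions (2.2) of that paper. The proviso in Theorem 2(b) is missing from [10], but it is necessary, since $\mathsf Z(K)=0$ when the products are bounded by $K$.

**Remark 1.** The proviso does not follow from the hypotheses of [10]. Take $b=2$ and i.i.d. labels equal to $1$ with probability $3/4$ and to $1/2$ otherwise. All moments are finite and $\rho(s)=3/2+2^{-s-1}$, so $\lambda=3/2$. Nevertheless, $\mathsf Z(1)=0$.

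The proof in [10] uses the proviso tacitly when it passes from $\lambda>1$ to $\inf_{s\ge0}e^{-sz}\rho(s)>1$ for some $z>0$. Section 5.3 gives a statement that remains true for uniformly bounded products.

As in [10], the critical cases $\lambda_1=1$ and $\lambda=1$ are not considered.

## 3. A result on concave functions

Recall that a concave function $f:(0,\infty)\to(0,\infty)$ is continuous and non-decreasing, and satisfies
$$
f(xt)\le xf(t)\qquad\text{for }x\ge1,\ t>0. \tag{3.1}
$$

**Lemma 1.** *Let $f:(0,\infty)\to(0,\infty)$ be concave, with $f(0+)=0$. Then there are $s\in[0,1]$ and a sequence $t_k\to0$ such that*
$$
\liminf_{k\to\infty}\frac{f(xt_k)}{f(t_k)}\ge x^s\qquad\text{for all }x>0 .
$$

**Remark 2.** Such sequences are a form of the *Pólya peaks* of function theory. See Drasin and Shea [4], and [5] for related work on convolution inequalities. We find them by adding a quadratic penalty to $\log f$, a device familiar from viscosity solutions [3].

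**Proof of Lemma 1.** By (3.1) and monotonicity, $f(t)\ge f(1)\min(t,1)$. Hence, for each $k\ge1$, the function
$$
F_k(t)=f(t)\,e^{(\log t)^2/k}
$$
tends to infinity at both ends of $(0,\infty)$, and attains its minimum at some $t_k$. For every fixed $t$ we have $f(t_k)\le F_k(t_k)\le F_k(t)\to f(t)$. Therefore $f(t_k)\to0$, and so $t_k\to0$.

The inequality $F_k(xt_k)\ge F_k(t_k)$ reads
$$
\frac{f(xt_k)}{f(t_k)}\ge x^{s_k}e^{-(\log x)^2/k},\qquad\text{where } s_k=-\frac{2\log t_k}{k}.
$$
For large $k$ we have $s_k\ge0$. Taking $x=e$ and using (3.1) gives $s_k\le1+1/k$. Now pass to a subsequence along which $s_k$ converges. $\square$

## 4. Proofs of the main theorems

The labels along a path are independent, so
$$
\sum_{v\in\mathbb V_n:\ c(v)=j}\mathbb E\,\xi[v]^s=(m(s)^n)_{\alpha j},
\qquad\text{and}\qquad
\lim_{n\to\infty}\big((m(s)^n)_{\alpha j}\big)^{1/n}=\rho(s). \tag{4.1}
$$
The limit comes from the Perron–Frobenius theorem. It also holds when $m(s)$ has an infinite entry, since all entries of $m(s)^n$ are then infinite for $n\ge3$.

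Let $\mathsf Y_w$ be the sum of $\xi[w,v]$ over the subtree rooted at $w$, and let $U_n=\{v\in\mathbb V_n:c(v)=\alpha\}$.

**Proof of Theorem 1.** (a) This is the first moment argument of [8, 10]. Choose $s\in(0,1]$ with $\rho(s)<1$. Then $\mathsf Y^s\le\sum_v\xi[v]^s$, and the right-hand side has finite mean by (4.1).

(b) Suppose that $\mathbb P(\mathsf Y<\infty)>0$. We show that $\rho(s)\le1$ for some $s\in[0,1]$.

For every $n$, the sum $\mathsf Y$ is finite exactly when all the $\mathsf Y_v$, $v\in\mathbb V_n$, are finite. By Kolmogorov's 0–1 law, $\mathsf Y<\infty$ a.s. Consequently,
$$
f(t)=1-\mathbb E\,e^{-t\mathsf Y}
$$
is positive and concave, with $f(0+)=0$. Take $s$ and $(t_k)$ from Lemma 1.

Fix $n\ge1$. We have $\mathsf Y\ge\sum_{v\in U_n}\xi[v]\mathsf Y_v$. Here the $\mathsf Y_v$ are independent copies of $\mathsf Y$, and they are independent of $(\xi[v])_{v\in U_n}$. Hence
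$$
1-f(t)\le\mathbb E\prod_{v\in U_n}\big(1-f(t\xi[v])\big)\le\mathbb E\,e^{-A(t)},
\qquad\text{where } A(t)=\sum_{v\in U_n}f(t\xi[v]).
$$
As $t\to0$, the finite sum $A(t)$ tends to $0$, so $(1-e^{-A(t)})/A(t)\to1$. By Fatou's lemma and Lemma 1,
$$
1\ \ge\ \liminf_{k\to\infty}\mathbb E\,\frac{1-e^{-A(t_k)}}{f(t_k)}
\ \ge\ \mathbb E\,\liminf_{k\to\infty}\sum_{v\in U_n}\frac{f(t_k\xi[v])}{f(t_k)}
\ \ge\ \mathbb E\sum_{v\in U_n}\xi[v]^s=(m(s)^n)_{\alpha\alpha}.
$$
Since $s$ does not depend on $n$, (4.1) gives $\rho(s)\le1$. $\square$

**Proof of Theorem 2.** (a) Choose $s>0$ with $\rho(s)<1$. Then $\mathsf Z(x)\le x^{-s}\sum_v\xi[v]^s$, and the sum has finite mean by (4.1).

(b) We first check that $\rho$ grows exponentially. Choose $\delta>0$ with $\mathbb P(\bar\xi_{j\alpha}\ge\delta)>0$ for all $j$. As the products are not uniformly bounded, some vertex $v$ has $\mathbb P(\xi[v]>2/\delta)>0$. Its child $w$ of colour $\alpha$ then satisfies $q:=\mathbb P(\xi[w]\ge2)>0$. With $r=|w|$, we obtain
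$$
\rho(s)^r\ge(m(s)^r)_{\alpha\alpha}\ge q\,2^s .
$$
Since $\lambda>1$, we can fix $\theta\in(0,1/r)$ so small that $\kappa:=\lambda^{1-r\theta}q^{\theta}>1$. Then
$$
\rho(s)\ge\lambda^{1-r\theta}\rho(s)^{r\theta}\ge\kappa\,2^{\theta s}\qquad\text{for all }s\ge0 .
$$

Define $p>0$ by $2^{\theta p}=2b$, and consider the labels $\xi_{uv}^p/(2b)$. Their moment matrix has Perron–Frobenius eigenvalue $(2b)^{-s}\rho(ps)\ge\kappa>1$ for every $s\ge0$. Theorem 1(b), which requires no moments, gives
$$
\sum_{v\in\mathbb V}(2b)^{-|v|}\,\xi[v]^p=\infty\qquad\text{a.s.}
$$
But $\sum_v(2b)^{-|v|}=2$, so $\sup_v\xi[v]=\infty$ a.s. Each $\xi[v]$ is finite, and therefore every level $x$ is exceeded at infinitely many vertices. $\square$

## 5. Applications and extensions

Nothing in this section is used in the proofs above.

### 5.1. Recursive distributional equations

Consider the system
$$
X_i\stackrel{\mathcal D}{=}1+\sum_{j=1}^b\bar\xi_{ij}X_j,\qquad i=1,\dots,b, \tag{5.1}
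$$
where the $X_j$ are finite, non-negative, and independent of each other and of $(\bar\xi_{ij})$. The argument for Corollary 2 of [10] now applies without moment conditions.

**Corollary 1.** *The system (5.1) is solvable when $\lambda_1<1$ and unsolvable when $\lambda_1>1$.*

**Proof.** If $\lambda_1<1$, let $X_i$ have the law of $\mathsf Y$ for a root of colour $i$. Conversely, iterating (5.1) shows that, for any solution, $X_\alpha$ stochastically dominates $\sum_{|v|<n}\xi[v]$ for every $n$. Thus $\mathsf Y<\infty$ a.s., and $\lambda_1\le1$. $\square$

### 5.2. Weaker independence

Taken literally, the definition in [10] asks only for the following.

**(W)** Each label $\xi_{uv}$ has the law of $\bar\xi_{c(u)c(v)}$, and labels of edges with pairwise distinct parents are independent.

Under (W), disjoint subtrees need not be independent, and Kolmogorov's 0–1 law is unavailable. Lemma 1 still gives the result if the Laplace transform is replaced by a quadratic analogue.

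**Proposition 1.** *Theorems 1 and 2 hold under* (W).

**Proof.** Apart from the proof of Theorem 1(b), Section 4 uses independence only along single paths. Also, (W) is preserved by the change of labels made there. It therefore suffices to show that $\mathbb P(\mathsf Y<\infty)>0$ implies $\lambda_1\le1$.

Let $\mathcal F_w$ be generated by the labels on the path from $v_0$ to $w$. Let $\mathcal C_w$ consist of the finite sums of bounded non-negative variables, each a function of the labels on one path from $w$ to a descendant. Suppose that $v\ne v'$ are descendants of $w$ on the same level, $W\in\mathcal C_v$ and $W'\in\mathcal C_{v'}$. Expanding the sums and using (W), we get
$$
\mathbb E(W\mid\mathcal F_v)=\mathbb EW,\qquad \mathbb E(WW'\mid\mathcal F_w)=\mathbb EW\,\mathbb EW'. \tag{5.2}
$$

Put $Q_w(W)=\operatorname{ess\,sup}\mathbb E(W^2\mid\mathcal F_w)$, so that $Q_w(W)\ge\mathbb EW^2$, and define
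$$
f(t)=\inf_{w:\ c(w)=\alpha}\ \sup\{\mathbb EW-Q_w(W):\ W\in\mathcal C_w,\ W\le t\mathsf Y_w\}.
$$
Then $f\le1/4$, and the constant $W=\min(t,1/2)$ shows that $f>0$. The function $f$ is concave because $Q_w$ is convex and the admissible pairs $(t,W)$ form a convex set.

For $c(v)=\alpha$ and $0<a<f(t)$, there is $W=W_v(t,a)\in\mathcal C_v$ such that
$$
W\le t\mathsf Y_v,\qquad \mathbb EW-Q_v(W)=a,\qquad Q_v(W)\le a. \tag{5.3}
$$
Indeed, take an admissible $W'$ with $\mathbb EW'-Q_v(W')>a$. Set $W=\theta W'$, where $\theta\in(0,1)$ is the smaller root of $\theta\,\mathbb EW'-\theta^2Q_v(W')=a$. The product of the roots is $a/Q_v(W')$, which gives the last inequality. Note that $a\le\mathbb EW\le2a$.

*Step 1: $f(0+)=0$.* Otherwise, fix $0<a<f(0+)$, and write $N=\operatorname{card}U_n=b^{n-1}$. By (5.2) and (5.3), the sum $\sum_{v\in U_n}W_v(t,a)$ has mean at least $Na$ and variance at most $Na$. Chebyshev's inequality gives
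$$
\mathbb P\Big(t\sum_{v\in U_n}\mathsf Y_v\le \frac{Na}2\Big)\le\frac4{Na}.
$$
Letting $t\to0$ and then $n\to\infty$ yields $\mathbb P(\mathsf Y<\infty)=0$, a contradiction.

*Step 2: linearization.* Take $s$ and $(t_k)$ from Lemma 1. Fix $n\ge1$, a grid $0<x_1<\dots<x_{L+1}$, a number $t>0$, and numbers $0<a_l<f(tx_l)$ for $l\le L$. Given $w$ of colour $\alpha$, let $v$ range over its $N$ descendants of colour $\alpha$ at distance $n$. Put
$$
B_{vl}=\{x_l\le\xi[w,v]<x_{l+1}\},\qquad W_{vl}=W_v(tx_l,a_l),\qquad W=\sum_{v,l}\mathbf 1_{B_{vl}}W_{vl}.
$$
Then $W\in\mathcal C_w$ and $W\le t\mathsf Y_w$. Moreover,
$$
W^2\le\sum_{v,l}\mathbf 1_{B_{vl}}W_{vl}^2+\sum_{v\ne v'}\sum_{l,l'}W_{vl}W_{v'l'} .
$$
The event $B_{vl}$ belongs to $\mathcal F_v$ and is independent of $\mathcal F_w$. Hence (5.2) and (5.3) give
$$
\mathbb EW-Q_w(W)\ge\sum_{v,l}\mathbb P(B_{vl})\,a_l-\Big(2N\sum_la_l\Big)^2 .
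$$
The right-hand side does not depend on $w$. Letting $a_l\uparrow f(tx_l)$, we obtain
$$
f(t)\ge\sum_{v\in U_n}\sum_l\mathbb P(x_l\le\xi[v]<x_{l+1})\,f(tx_l)-\Big(2N\sum_lf(tx_l)\Big)^2 .
$$
The last term is $O(f(t)^2)$ by (3.1) and monotonicity. Divide by $f(t)$ and let $t=t_k\to0$ to get
$$
1\ge\sum_{v\in U_n}\sum_l\mathbb P(x_l\le\xi[v]<x_{l+1})\,x_l^s .
$$
Taking the supremum over grids gives $(m(s)^n)_{\alpha\alpha}\le1$ for every $n$. Thus $\rho(s)\le1$. $\square$

### 5.3. Uniformly bounded products

We return to the assumptions of Section 1. In the example of Remark 1, $\mathbb P(\mathsf Z(x)<\infty)>0$ for every fixed $x>0$, because all labels in the first $n$ generations may equal $1/2$. The conclusion of Theorem 2(b) does survive, however, if $x$ may depend on the environment.

**Proposition 2.** *If $\lambda>1$ and the products are uniformly bounded, then a.s. there exists $x>0$ with $\mathsf Z(x)=\infty$.*

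**Proof.** Let $d_j=\sup\{\operatorname{ess\,sup}\xi[v]:c(v)=j\}\in(0,\infty)$. By independence along paths, $d_i\bar\xi_{ij}\le d_j$ a.s. Replacing $\xi_{uv}$ by $\xi_{uv}d_{c(u)}/d_{c(v)}$ leaves $\rho$ unchanged and multiplies $\xi[v]$ by $d_\alpha/d_{c(v)}$. We may therefore assume that all labels are at most $1$.

As $s\to\infty$, the matrix $m(s)$ now decreases to $P=(\mathbb P(\bar\xi_{ij}=1))_{i,j}$, so $P$ has spectral radius $\lambda$. Since $\limsup_n(\operatorname{tr}P^n)^{1/n}=\lambda>1$, there are $i$ and $n$ with $(P^n)_{ii}>1$.

Define the offspring of a vertex of colour $i$ to be its descendants of colour $i$ at distance $n$ that are reached through labels equal to $1$. This gives a Galton–Watson process of mean $(P^n)_{ii}>1$. Start such a process in each of infinitely many disjoint subtrees. Almost surely one of them survives, and its infinitely many members share the same positive value of $\xi[v]$. $\square$
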